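\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{condition}[thm]{Condition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Nbf}{\mathbf{N}}
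\newcommand{\bbf}{\mathbf{b}}
\newcommand{\cbf}{\mathbf{c}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\Wbar}{\overline{W}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Burgess bounds independent of the dimension]{Burgess bounds for short character sums evaluated at forms: thresholds independent of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a power saving for mixed character sums modulo a prime $q$, evaluated at a product of linear forms over $\F_q$, on every box of side at least $q^{1/3+\kappa}$. The number $n$ of variables and the number of factors are arbitrary. The threshold previously known for this class, $1/2-1/(2(n+1))$, tends to the P\'olya--Vinogradov exponent $1/2$. The exponent $1/3$ also holds for inhomogeneous products in which any three linear parts are independent. We obtain $k/(2k+1)$ for all forms whose irreducible factors each depend on at most $k$ linear forms, and Burgess's exponent $1/4$ for non-parallel linear factors with bounded integer coefficients. In these ranges, and in the Pierce--Xu range for an arbitrary form, we also bound the Gowers norms of all orders with a power saving. All estimates are uniform in the order of the character.
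\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $q$ and a non-principal character $\chi$ modulo $q$, of order $\Delta$. For polynomials $F\in\Z[x_1,\ldots,x_n]$ and $g\in\R[x_1,\ldots,x_n]$ we study the mixed sum
\[
S(F,g;\Nbf,\Hbf)=\sum_{\xbf\in\Bcal}e(g(\xbf))\chi(F(\xbf)),\qquad \Bcal=\Z^n\cap\prod_{i=1}^n(N_i,N_i+H_i],
\]
where the $N_i$ and $H_i\geq1$ are integers. Write $\|\Hbf\|=H_1\cdots H_n$ for the number of terms. We call $\beta$ a \emph{threshold} for a class of polynomials $F$ if, for each $\kappa>0$, one saves a fixed power of $q$ over $\|\Hbf\|$ whenever all $H_i\geq q^{\beta+\kappa}$, wherever the box is placed. Completion of the sum leads to the threshold $1/2$, and the basic problem is to go below it.

Burgess \cite{Bur62} reached $1/4$ for $n=1$, $F(x)=x$ and $g=0$. Polynomial phases were added by Enflo \cite{Enf95}, and with much stronger savings by Heath-Brown and Pierce \cite{HBP15}. In $n$ variables, Pierce and Xu \cite{PX20} obtained the threshold
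\begin{equation}\label{beta}
\beta_n=\frac12-\frac1{2(n+1)}
\end{equation}
for $g=0$ and every admissible form $F$, meaning a form whose $\Delta$-th power-free part cannot be written in fewer than $n$ linear forms. Pierce \cite{Pie20} extended this to all $g$. These results hold in every degree, but their gain over completion disappears as $n$ grows. To our knowledge, $\beta_n$ has remained the best threshold even for a general product of many linear forms.

Our first result gives a threshold for such products that depends on neither the dimension nor the degree. It applies to many inhomogeneous polynomials as well.

\begin{thm}\label{thm_linear}
Fix $n\geq2$, $D\geq1$, $d\geq0$ and $0<\kappa\leq1/6$. Suppose that the reduction of $F$ modulo $q$ is a product of $D$ polynomials of degree one over $\F_q$, and is not a constant multiple of a $\Delta$-th power. Suppose also that one of the following holds:
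\begin{enumerate}
\item[(i)] the factors are homogeneous;
\item[(ii)] any three or fewer pairwise non-associate factors have linearly independent linear parts.
\end{enumerate}
If $\deg g\leq d$ and $H_1,\ldots,H_n\geq q^{1/3+\kappa}$, then
\[
|S(F,g;\Nbf,\Hbf)|\ll\|\Hbf\|q^{-\delta},\qquad \delta=2^{-\max(D,d)-3}\kappa^2 .
\]
The implied constant depends only on $n,D,d,\kappa$.
\end{thm}

This is a case of a general principle: the dimension in (\ref{beta}) can be replaced by twice the number of variables on which a single irreducible factor really depends. For $P\in\F_q[x_1,\ldots,x_n]$ define the space of periods and the rank by
\[
W(P)=\{\vbf\in\F_q^n: P(\xbf+\vbf)=P(\xbf)\text{ as polynomials}\},\qquad \rk P=n-\dim W(P).
\]
If $\deg P<q$, the rank is the least number of linear forms in terms of which $P$ can be written.

\begin{condition}[type $m$]\label{cond}
Let $1\leq m\leq n$ and $t\geq1$. A family $P_1,\ldots,P_t$ of pairwise non-associate irreducible polynomials in $\F_q[x_1,\ldots,x_n]$ has type $m$ if
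\begin{enumerate}
\item[(i)] either $m=n$, or $\rk P_j\leq m/2$ for every $j$; and
\item[(ii)] whenever the product $G$ of a subfamily has rank at most $m$, some translate $G(\xbf+\cbf)$ with $\cbf\in\F_q^n$ is homogeneous.
\end{enumerate}
\end{condition}

The second requirement is automatic for forms. Thus \emph{every} family of pairwise non-associate irreducible forms has type $\min(n,2k)$, where $k$ is the largest of their ranks.

Let $\Ccal$ denote complex conjugation. We normalize the Gowers norms on the box by
\[
\|f\|_{U^{d+1}(\Bcal)}^{2^{d+1}}=\|\Hbf\|^{-d-2}\sum_{\xbf,\hbf_1,\ldots,\hbf_{d+1}\in\Z^n}\ \prod_{\omega\in\{0,1\}^{d+1}}\Ccal^{|\omega|}(f1_{\Bcal})\Big(\xbf+\sum_i\omega_i\hbf_i\Big).
\]
Our main theorem is as follows.

\begin{thm}\label{thm_main}
Fix $1\leq m\leq n$, $D\geq1$, $d\geq0$ and $0<\kappa\leq1/(2(m+1))$. Let $P_1,\ldots,P_t$ be a family of type $m$ whose product has degree at most $D$. Let $\chi_1,\ldots,\chi_t$ be non-principal characters modulo $q$, and put
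\[
f(\xbf)=\chi_1(P_1(\xbf))\cdots\chi_t(P_t(\xbf)),\qquad \delta=2^{-\max(t,d)-3}\kappa^2 .
\]
Suppose that $H_1,\ldots,H_n\geq q^{\beta_m+\kappa}$.
\begin{enumerate}
\item[(a)] For every real polynomial $g$ of degree at most $d$,
\[
\Big|\sum_{\xbf\in\Bcal}e(g(\xbf))f(\xbf)\Big|\ll\|\Hbf\|q^{-\delta}.
\]
\item[(b)] If some $P_j$ involves at least two of the variables $x_1,\ldots,x_n$, the same bound holds after inserting any weight $w_1(x_1)\cdots w_n(x_n)$ with $|w_i|\leq1$.
\item[(c)] We have $\|f\|_{U^{d+1}(\Bcal)}^{2^{d+1}}\ll q^{-\delta}$.
\end{enumerate}
The implied constants depend only on $n,D,d,\kappa$.
\end{thm}

In particular $\beta_{2k}=k/(2k+1)$ is a threshold, in every dimension and degree, for forms whose irreducible factors have rank at most $k$. (Constant multiples of $\Delta$-th powers must of course be excluded.) This covers all forms that split into linear factors over $\F_{q^k}$.

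\noindent\emph{Remark:} The theorem gives new information even when $m=n$, that is, for an arbitrary form in the range of \cite{PX20,Pie20}. The constants in those works depend on the order of the character, and ours do not. Part (b) allows the variables to be restricted to primes, or to arbitrary dense sets. Part (c) goes beyond polynomial phases. For example, when $n=1$ it implies, by \cite[\S11]{GT10}, that $\chi$ is asymptotically orthogonal to all nilsequences of bounded complexity on every interval of length $q^{1/4+\kappa}$.

For linear factors with bounded integer coefficients we reach the exponent of Burgess, with no homogeneity assumption.

\begin{thm}\label{thm_quarter}
Fix $d\geq0$, $0<\kappa\leq1/4$, and nonzero, pairwise non-proportional linear forms $L_1,\ldots,L_t\in\Z[x_1,\ldots,x_n]$. Let $c_1,\ldots,c_t$ be any integers, and let $\chi_1,\ldots,\chi_t$ be characters modulo $q$, not all principal. If $H_1,\ldots,H_n\geq q^{1/4+\kappa}$, then conclusions (a) and (c) of Theorem \ref{thm_main} hold for
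\[
f(\xbf)=\chi_1(L_1(\xbf)+c_1)\cdots\chi_t(L_t(\xbf)+c_t),
\]
with the same $\delta$, and with implied constants depending only on $d,\kappa$ and the $L_j$.
\end{thm}

\begin{cor}\label{cor_roots}
Let $\kappa$, $L_j$, $c_j$ and $\Bcal$ be as in Theorem \ref{thm_quarter}. The number of $\xbf\in\Bcal$ for which every $L_j(\xbf)+c_j$ is a primitive root modulo $q$ is
\[
\Big(\frac{\varphi(q-1)}{q-1}\Big)^t\|\Hbf\|+O\big(\|\Hbf\|q^{-\kappa^2/2^{t+4}}\big).
\]
In particular, once $q$ is large in terms of $t$ and $\kappa$, every interval of length $q^{1/4+\kappa}$ contains a non-constant $t$-term arithmetic progression of primitive roots.
\end{cor}

Thresholds independent of $n$ were known before when the degree is small compared with the number of variables. Bourgain and Chang \cite{BC10} reached $1/4$ for a product of $n$ independent linear forms over $\F_q$; see \cite{Ker14,Pie16} for mixed sums. Chu \cite{Chu25} allowed the $n$ independent linear forms to be defined over $\Fbar_q$. For inhomogeneous polynomials, Chu \cite{Chu26} obtained the threshold $1/(D-1)$ when the singular locus of the leading form has codimension exponentially large in $D$, a hypothesis that excludes reducible polynomials. Fouvry, Shparlinski and Xi \cite{FSX26} went below $1/2$ for discriminants by exploiting their weighted homogeneity. Gowers norms of characters over the whole of $\F_q$ are covered by work of Fouvry, Kowalski and Michel \cite{FKM13}.

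We do not reach $1/4$ for all forms, and for an irreducible form of rank $n$ our threshold is still $\beta_n$. Moreover, where both results apply, the saving $\delta$ in \cite{Pie20} is larger than ours; see \S\ref{sec_quant}.

\subsection{Method of proof}
A factor $\chi_j(P_j(\xbf))$ is periodic under a lattice $\Lambda_j\subset\Z^n$ of index $q^{\rk P_j}$. If the rank is small compared with $n$, this lattice has vectors shorter than the sides of the box, and differencing along one of them removes the factor. The idea is that of Heath-Brown's $q$-analogue of van der Corput's method \cite{HB78}. We carry it out through the Cauchy--Schwarz argument for box norms \cite{BNS92,Gow01,GT10}, which removes the phase $e(g)$ at the same time. No form of the Vinogradov Mean Value Theorem is needed.

This removal has a cost. The Burgess method gains by averaging over dilations, and differencing along vectors of length $V$ leaves room for only about $H/V$ dilations instead of $H$. Our main observation is that the factors to be kept can be chosen so that this loss is repaid in full. We select them by a lexicographic rule on the successive minima of the $\Lambda_j$. The rule ensures that if vectors of length $V$ are needed, then the box meets at least $V$ times as many cosets of the surviving period lattice as the worst case would suggest.

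The lattice arguments are in \S\ref{sec_lattice}. In \S\S\ref{sec_start}--\ref{sec_strat} we run the Burgess argument on the differenced function, using shifts by products as in \cite{FI93}. (Successive minima were used in a different step of the Burgess method by Konyagin \cite{Kon10}.) The complete sums are treated by Xu's moment method \cite{Xu20}, applied on a stratification that does not depend on the characters. The theorems are deduced in \S\ref{sec_conc}.

Throughout, $|\vbf|$ is the maximum norm, $\E$ denotes an average over a finite set, and $[T]=\{1,\ldots,T\}$. All characters vanish at $0$. We may and do assume that $q$ is large in terms of the parameters on which implied constants depend.

\section{Introducing the period lattices}\label{sec_lattice}

For $P\in\Fbar_q[x_1,\ldots,x_n]$, let $\Wbar(P)$ be the set of $\vbf\in\Fbar_q^n$ with $P(\xbf+\vbf)=P(\xbf)$.

\begin{lemma}\label{lemma_periods}
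Let $P\neq0$ have degree less than $q$.
\begin{enumerate}
\item We have $\vbf\in\Wbar(P)$ if and only if $\vbf\cdot\nabla P=0$. Hence $\Wbar(P)$ is a subspace, and it is spanned by $W(P)$ if $P$ has coefficients in $\F_q$.
\item If $P=P_1\cdots P_t$, then $\Wbar(P)=\bigcap_j\Wbar(P_j)$.
\item If $P(\xbf+\vbf)$ is a constant multiple of $P(\xbf)$, then $\vbf\in\Wbar(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\vbf\in\Wbar(P)$, then $P(\xbf+\tau\vbf)-P(\xbf)$ vanishes for all $\tau\in\F_q$ and has degree less than $q$ in $\tau$. So $\vbf\in\Wbar(P)$ if and only if $P(\xbf+\tau\vbf)$ is independent of the indeterminate $\tau$. Since the degree is less than $q$, this is equivalent to the vanishing of the $\tau$-derivative, which gives (1). Part (2) follows because degrees in $\tau$ add in a product. For (3), compare the terms of top degree.
\end{proof}

For $P$ over $\F_q$, let $\Lambda(P)\subset\Z^n$ be the inverse image of $W(P)$. This lattice contains $q\Z^n$ and has index $q^{\rk P}$.

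Consider any lattice $\Lambda$ with $q\Z^n\subset\Lambda\subset\Z^n$, of index $q^\rho$ with $\rho\geq1$. Let $\lambda_i=\lambda_i(\Lambda)$ be its successive minima in the maximum norm, and set $\lambda_0=1$. By Minkowski's second theorem,
\begin{equation}\label{minkowski}
1\leq\lambda_1\leq\cdots\leq\lambda_n\leq q,\qquad q^\rho/n!\leq\lambda_1\cdots\lambda_n\leq q^\rho .
\end{equation}
For $X\geq1$ put
\[
\Pi_\Lambda(X)=\prod_{i=1}^n\min(\lambda_i,X).
\]
This is non-decreasing in $X$, and it measures how many cosets of $\Lambda$ meet a cube of side $X$. The standard bound for lattice points in terms of successive minima (see \cite{Hen02}) gives
\begin{equation}\label{count}
\#\{\vbf\in\Lambda:|\vbf|\leq X\}\ll_n\prod_{i=1}^n\Big(1+\frac X{\lambda_i}\Big)\ll_n\frac{X^n}{\Pi_\Lambda(X)} .
\end{equation}

\begin{lemma}\label{lemma_cosets}
Let $\Lambda$ be as above and let $1\leq H\leq q^{1/2}$.
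\begin{enumerate}
\item We have $\Pi_\Lambda(H)\gg_n\min(\lambda_{n-\rho},H)H^\rho$.
\item If $1\leq m\leq n$ and $\lambda_{n-m}\leq H$, then $\Pi_\Lambda(H)\gg_nq^{\rho-m}H^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the number of minima that exceed $H$. By (\ref{minkowski}),
\[
\Pi_\Lambda(H)=\lambda_1\cdots\lambda_n\prod_{\lambda_i>H}\frac H{\lambda_i}\gg q^\rho(H/q)^h .
\]
In the situation of (2) we have $h\leq m$, and the claim follows. For (1), if $h<\rho$, the same inequality gives $\Pi_\Lambda(H)\gg qH^{\rho-1}\geq H^{\rho+1}$. If $h\geq\rho$, the last $\rho$ factors of $\Pi_\Lambda(H)$ equal $H$, and the product of the others is at least $\min(\lambda_{n-\rho},H)$.
\end{proof}

The next lemma decides which factors will be removed.

\begin{lemma}\label{lemma_select}
Let $\Lambda_1,\ldots,\Lambda_t$ be lattices of finite index in $\Z^n$, and let $0\leq l<n$. After relabelling the lattices, there are linearly independent $\ubf_1,\ldots,\ubf_l\in\Lambda_1$ with $|\ubf_i|=\lambda_i(\Lambda_1)$, such that for each $j$ at least one of the following holds:
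\begin{enumerate}
\item $\Lambda_j$ contains all of $\ubf_1,\ldots,\ubf_l$;
\item $\Lambda_j$ contains a vector $\vbf\notin\Lambda_1$ with $|\vbf|\leq\lambda_l(\Lambda_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $\Z^n$ in order of non-decreasing norm. For a lattice $\Lambda$, define $\ubf_i(\Lambda)$ inductively as the first vector of $\Lambda$ outside the real span of $\ubf_1(\Lambda),\ldots,\ubf_{i-1}(\Lambda)$. Then $|\ubf_i(\Lambda)|=\lambda_i(\Lambda)$. Relabel so that the tuple $(\ubf_1(\Lambda_j),\ldots,\ubf_l(\Lambda_j))$ is lexicographically last for $j=1$, and put $\ubf_i=\ubf_i(\Lambda_1)$.

If $\Lambda_j$ has the same tuple as $\Lambda_1$, then (1) holds. Otherwise let $i$ be the first position where the tuples differ. The vector $\vbf=\ubf_i(\Lambda_j)$ comes strictly before $\ubf_i$ and lies outside the span of $\ubf_1,\ldots,\ubf_{i-1}$. By the definition of $\ubf_i$, it is not in $\Lambda_1$. Also $|\vbf|\leq|\ubf_i|\leq\lambda_l(\Lambda_1)$.
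\end{proof}

\section{Setting up the Burgess argument for box norms}\label{sec_start}

Given $0<\kappa\leq1/4$, we fix for the rest of the paper the parameters
\[
\Theta=\lfloor1/\kappa\rfloor+1,\qquad T=\lceil q^{1/(2\Theta)}\rceil .
\]
Since $1/\kappa<\Theta\leq5/(4\kappa)$ and $q$ is large,
\begin{equation}\label{T_size}
q^{2\kappa/5}\leq T\leq q^{\kappa/2}.
\end{equation}
The box $\Bcal$ will have all sides at least $H$. For any function $\phi$ on $\Z^n$ with $|\phi|\leq1$ and any $\ybf\in\Z^n$, we then have
\begin{equation}\label{shift}
\E_{\xbf\in\Bcal}\,\phi(\xbf+\ybf)=\E_{\xbf\in\Bcal}\,\phi(\xbf)+O_n(|\ybf|/H).
\end{equation}

\subsection{Weights that differencing removes}
Let $s\geq1$ and $\ybf_1,\ldots,\ybf_s\in\Z^n$. We say that $w:\Z^n\to\C$ is \emph{removable along} $\ybf_1,\ldots,\ybf_s$ if $|w|\leq1$ and, for each $\xbf\in\Bcal$, the function
\[
\bbf\mapsto w(\xbf+b_1\ybf_1+\cdots+b_s\ybf_s),\qquad\bbf\in[T]^s,
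\]
is a convex combination of products $\phi_1(\bbf)\cdots\phi_s(\bbf)$, where $|\phi_i|\leq1$ and $\phi_i$ does not depend on $b_i$. A product of removable functions is removable.

\begin{lemma}\label{lemma_removable}
Suppose that $s\geq d+1$ and that $|\ybf_i|\leq H/(sT)$ for all $i$. The following functions are removable along $\ybf_1,\ldots,\ybf_s$:
\begin{enumerate}
\item any $w$ with $|w|\leq1$ that has one of the $\ybf_i$ as a period;
\item $e(g)$, for a real polynomial $g$ of degree at most $d$;
\item $5^{-n(d+1)}\Dcal f$, where $|f|\leq1$ and
\[
\Dcal f(\xbf)=\|\Hbf\|^{-d-1}\sum_{\hbf_1,\ldots,\hbf_{d+1}\in\Z^n}\ \prod_{\omega\in\{0,1\}^{d+1}\setminus\{0\}}\Ccal^{|\omega|}(f1_\Bcal)\Big(\xbf+\sum_i\omega_i\hbf_i\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), the polynomial $\bbf\mapsto g(\xbf+\sum b_i\ybf_i)$ has degree less than $s$, so each of its monomials omits some $b_i$.

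For (3), a nonzero term requires $\xbf+\hbf_i\in\Bcal$ for each $i$, so $|\Dcal f|\leq1$. Now fix $\xbf\in\Bcal$, and in the sum defining $\Dcal f(\xbf+\sum b_i\ybf_i)$ replace $\hbf_i$ by $\hbf_i-b_i\ybf_i$ for $i\leq d+1$. The factor indexed by $\omega$ becomes independent of $b_i$ whenever $\omega_i=1$. Hence each term is a product of the required kind. A term vanishes for all $\bbf$ unless, for all $i$ and $k$, the $k$-th coordinate of $\hbf_i$ is at most $H_k+H\leq2H_k$ in absolute value. This leaves at most $(5^n\|\Hbf\|)^{d+1}$ terms.
\end{proof}

\subsection{The key estimate}
For $A>1$ let $\Pcal$ be the set of primes in $(A,2A]$, and for $A=1$ let $\Pcal=\{1\}$. All our theorems rest on the following proposition. Its last numerical hypothesis says that the dilates of the box reach more than the square root of the number of cosets of $\Lambda$.

\begin{prop}\label{prop_key}
Let $P_1,\ldots,P_t\in\F_q[x_1,\ldots,x_n]$ be pairwise non-associate irreducible polynomials whose product $G$ has degree at most $D$ and rank $\rho\geq1$. Put $\Lambda=\Lambda(G)$, and let $f=\prod_j\chi_j(P_j)$ with all $\chi_j$ non-principal. Let $\vbf_1,\ldots,\vbf_s\in\Z^n$ lie in none of the lattices $\Lambda(P_j)$.

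Let $A,C\geq1$, and assume that either $A=1$ or some translate of $G$ is homogeneous. Suppose that $H\leq\min(q^{1/2},H_1,\ldots,H_n)$ and
\begin{equation}\label{key_hyp}
AT^2\leq H,\qquad AT^2\max_i|\vbf_i|\leq CH,\qquad CA\,\Pi_\Lambda(H)\geq q^{\rho(1/2+\kappa)} .
\end{equation}
If $w$ is removable along $a\vbf_1,\ldots,a\vbf_s$ for every $a\in\Pcal$, then
\[
|\E_{\xbf\in\Bcal}\,f(\xbf)w(\xbf)|\ll_{n,D,s,\kappa,C}q^{-\kappa^2/2^{s+2}} .
\]
\end{prop}

\noindent\emph{Remark:} By (\ref{key_hyp}) we have $|a\vbf_i|\leq2CH/T^2$ for $a\in\Pcal$. So the size hypothesis of Lemma \ref{lemma_removable} holds automatically for these vectors.

We begin the proof here and finish it in \S\ref{sec_finish}. If $A>1$, we translate $f$, $w$ and $\Bcal$ together, so that $G$ and hence all the $P_j$ are homogeneous. This changes none of the lattices.

Fix $a\in\Pcal$. By (\ref{shift}),
\[
\E_{\xbf\in\Bcal}\,f(\xbf)w(\xbf)=\E_{\xbf\in\Bcal}\,\E_{\bbf\in[T]^s}(fw)\Big(\xbf+a\sum_ib_i\vbf_i\Big)+O(1/T).
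\]
For $\bbf^0,\bbf^1\in[T]^s$ and $\omega\in\{0,1\}^s$, write $\bbf^\omega=(b_1^{\omega_1},\ldots,b_s^{\omega_s})$. For any function $\Phi$ on $[T]^s$, and $\phi_i$ as in the definition of removability, we have the box norm inequality
\[
\big|\E_{\bbf}\,\Phi(\bbf)\phi_1(\bbf)\cdots\phi_s(\bbf)\big|^{2^s}\leq\E_{\bbf^0,\bbf^1}\prod_{\omega\in\{0,1\}^s}\Ccal^{|\omega|}\Phi(\bbf^\omega).
\]
It follows from $s$ applications of Cauchy--Schwarz, the $i$-th of which duplicates $b_i$ and discards $\phi_i$. We apply it for each $\xbf$ with $\Phi(\bbf)=f(\xbf+a\sum b_i\vbf_i)$. Define
\[
\Psi_{\bbf^0,\bbf^1}(\zbf)=\prod_{\omega\in\{0,1\}^s}\Ccal^{|\omega|}f\Big(\zbf+\sum_ib_i^{\omega_i}\vbf_i\Big),\qquad\zbf\in\F_q^n,
\]
and let $\bar a$ be the inverse of $a$ modulo $q$. Then $\prod_\omega\Ccal^{|\omega|}\Phi(\bbf^\omega)=\Psi_{\bbf^0,\bbf^1}(\bar a\xbf)$. This is trivial if $a=1$. Otherwise homogeneity gives $f(a\zbf)=\zeta f(\zbf)$ with a constant $\zeta$ of modulus one, which cancels because half of the factors are conjugated. Averaging over $\xbf$ and $a$, and using H\"older's inequality, we obtain
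\begin{equation}\label{after_CS}
|\E_{\xbf\in\Bcal}\,f(\xbf)w(\xbf)|\leq\Big(\E_{\bbf^0,\bbf^1}\big|\E_{a\in\Pcal}\,\E_{\xbf\in\Bcal}\,\Psi_{\bbf^0,\bbf^1}(\bar a\xbf)\big|\Big)^{1/2^s}+O(1/T).
\end{equation}

We must check that differencing has not destroyed $f$ itself. Call the pair $(\bbf^0,\bbf^1)$ \emph{good} if the $2^st$ irreducible polynomials
\[
P_{j,\omega}(\zbf)=P_j\Big(\zbf+\sum_ib_i^{\omega_i}\vbf_i\Big)
\]
are pairwise non-associate.

\begin{lemma}\label{lemma_good}
The proportion of pairs that are not good is at most $4^st^2/T$.
\end{lemma}

\begin{proof}
If $j\neq j'$, then $P_{j,\omega}$ and $P_{j',\omega}$ are never associate. Suppose $\omega\neq\omega'$, and choose $i$ with $\omega_i\neq\omega_i'$. The entry $b_i^{\omega_i}$ does not occur in $P_{j',\omega'}$. Fix all other entries. If two values $b\neq b'$ of this entry both made $P_{j,\omega}$ associate to $P_{j',\omega'}$, then Lemma \ref{lemma_periods}(3) would give $(b-b')\vbf_i\in\Lambda(P_j)$. As $0<|b-b'|<q$, this contradicts $\vbf_i\notin\Lambda(P_j)$. Summing over the pairs of indices proves the lemma.
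\end{proof}

\section{Distribution of the dilated boxes}\label{sec_dilate}

Each function $\Psi_{\bbf^0,\bbf^1}$ is defined on the quotient $\Z^n/\Lambda=\F_q^n/W(G)$, by Lemma \ref{lemma_periods}(2). For $\zbf$ in this quotient, let $\nu(\zbf)$ be the proportion of pairs $(a,\xbf)\in\Pcal\times\Bcal$ for which $\bar a\xbf$ lies in the class $\zbf$. Thus $\sum\nu(\zbf)=1$.

\begin{lemma}\label{lemma_nu}
If $1\leq A\leq H\leq\min(q^{1/2},H_1,\ldots,H_n)$, then
\[
\sum_{\zbf}\nu(\zbf)^2\ll_n\frac{\log q}{A\,\Pi_\Lambda(H)}+q^{-\rho}.
\]
\end{lemma}

\begin{proof}
We can partition $\Bcal$ into boxes with all sides in $[H,4H]$. Then $\nu$ is a convex combination of the corresponding functions for the pieces, so we may assume $H\leq H_i\leq4H$ for all $i$.

The sum is the proportion of quadruples $(a,a',\xbf,\xbf')\in\Pcal^2\times\Bcal^2$ with
\[
a'\xbf-a\xbf'\in\Lambda .
\]
If $a=a'$, this says $\xbf-\xbf'\in\Lambda$, and by (\ref{count}) there are $O(H^{2n}/\Pi_\Lambda(H))$ such pairs $\xbf,\xbf'$. Since $|\Pcal|\gg A/\log q$, these quadruples contribute the first term of the bound.

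If $a\neq a'$, then $a,a'$ are distinct primes. The vectors $a'\xbf-a\xbf'$ lie in a cube of side $16AH$, so by (\ref{count}) they take $O((AH)^n/\Pi_\Lambda(AH))$ values in $\Lambda$. Each value determines $\xbf$ modulo $a$, which leaves $O((H/A)^n)$ choices for $\xbf$, and then $\xbf'$ is determined. These quadruples therefore contribute $O(1/\Pi_\Lambda(AH))$.

If $\lambda_n\geq AH$, then $\Pi_\Lambda(AH)\geq A\,\Pi_\Lambda(H)$, as one sees from the last factor. If $\lambda_n<AH$, then $\Pi_\Lambda(AH)=\lambda_1\cdots\lambda_n\gg q^\rho$. The lemma follows in both cases.
\end{proof}

\section{Stratification uniform in the characters}\label{sec_strat}

The remaining input is a moment estimate for complete sums.

\begin{prop}\label{prop_moment}
Fix positive integers $\rho,D,\Theta$ and put $r=\rho\Theta$. Let $R_1,\ldots,R_u\in\F_q[z_1,\ldots,z_\rho]$ be pairwise non-associate irreducible polynomials whose product $R$ has degree at most $D$ and rank $\rho$. Let $\Psi=\prod_j\psi_j(R_j)$, where the $\psi_j$ are non-principal characters modulo $q$. For any integer $T$ with $q^{1/(2\Theta)}\leq T\leq q$,
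\[
\sum_{\zbf\in\F_q^\rho}\big|\E_{\cbf\in[T]^\rho}\Psi(\zbf+\cbf)\big|^{2r}\ll_{\rho,D,\Theta}q^{\rho/2}.
\]
\end{prop}

With a constant depending also on the orders of the $\psi_j$, this follows from Xu's theorem \cite[Theorem 1.1]{Xu20}, or from Weil's bound if $\rho=1$. To remove that dependence we repeat Xu's comparison of moments, on strata chosen without reference to the characters. We work with $\overline{\Q}_2$-sheaves, fix an isomorphism $\overline{\Q}_2\simeq\C$, and use the following standard facts.

\begin{letterthm}\label{thm_sheaf}
Let $Z$ be a smooth connected variety over a finite field of odd characteristic. Let $G_1,\ldots,G_a$ be polynomials of degree at most $D$ in $z_1,\ldots,z_\rho$, whose coefficients are regular functions on $Z$. Let $X\subset Z\times\Aff^\rho$ be the open set where no $G_i$ vanishes, and let $\pi:X\to Z$ be the projection. Let $\Lcal$ be the tensor product of the Kummer sheaves $\Lcal_{\eta_i(G_i)}$, for non-trivial multiplicative characters $\eta_i$.
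\begin{enumerate}
\item The sheaf $R^i\pi_!\Lcal$ is mixed of integral weights at most $i$ \cite[Th\'eor\`eme 3.3.1]{Del80}.
\item At any point of $Z$, the sum over $i$ of the dimensions of the stalks of $R^i\pi_!\Lcal$ is bounded in terms of $\rho,a,D$ alone \cite[Theorem 12]{Kat01}.
\item If $X$ is the complement of a relative normal crossings divisor in a smooth proper $Z$-scheme, then all $R^i\pi_!\Lcal$ are lisse \cite[\S4.7]{Kat80}.
\end{enumerate}
\end{letterthm}

The tameness needed in (3) holds because $\Lcal$ has finite monodromy of order prime to the characteristic.

\subsection{Proof of Proposition \ref{prop_moment}}
For $Q=q^e$, extend $\Psi$ to $\F_Q^\rho$ by composing each $\psi_j$ with the norm, and call the result $\Psi_Q$. For a tuple $c=(\cbf_1,\ldots,\cbf_{2r})\in\F_Q^{2r\rho}$ put
\[
\Sigma_Q(c)=\sum_{\zbf\in\F_Q^\rho}\prod_{i=1}^{2r}\Ccal^i\Psi_Q(\zbf+\cbf_i).
\]
On expanding the $2r$-th power, we see that it suffices to prove
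\begin{equation}\label{moment_goal}
\E_{c\in[T]^{2r\rho}}|\Sigma_q(c)|\ll q^{\rho/2}.
\end{equation}

\emph{The strata.} Let $S_0$ be the affine space over $\Z$ that parametrizes $u$-tuples of polynomials $R_j$ of degree at most $D$, and let $S=S_0\times\Aff^{2r\rho}$. Let $X\subset S\times\Aff^\rho$ be the open set where $\prod_{i,j}R_j(\zbf+\cbf_i)\neq0$; it is smooth over $S$.

Every integral closed subscheme of $S_\Q$ has a dense open subset $Y$ with two properties. First, $Y$ is smooth over the closure of its image in $S_0$, by generic smoothness. Second, over $Y$ the scheme $X$ is the complement of a relative normal crossings divisor in a smooth proper $Y$-scheme; this follows from resolution of singularities on the generic fibre. By Noetherian induction and spreading out, there is an integer $M$ such that $S_{\Z[1/M]}$ is partitioned into finitely many locally closed subschemes with these two properties. The partition and $M$ depend only on $\rho,r,u,D$, and $u\leq D$.

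Now take $q\nmid2M$, and pass to the fibre above the point $(R_1,\ldots,R_u)\in S_0(\F_q)$. We obtain a partition of $\Aff^{2r\rho}_{\F_q}$ into smooth connected locally closed subvarieties $Z$, to each of which Theorem \ref{thm_sheaf}(3) applies. By B\'ezout's inequality, their number and the degrees of their closures are $O(1)$. A variety has at most $(\text{degree})\,T^{\text{dimension}}$ points in a product of sets of size $T$ (see \cite[Lemma 1.7]{Xu20}), so
\begin{equation}\label{Z_count}
\#\big(Z(\F_q)\cap[T]^{2r\rho}\big)\ll T^{\dim Z}.
\end{equation}
We need only consider those $Z$ with an $\F_q$-point, and these are geometrically irreducible.

Fix such a $Z$, and let $\Lcal$ be the product of Kummer sheaves corresponding to the summand of $\Sigma_Q$. In the Grothendieck group of lisse sheaves on $Z$, write
\[
\sum_i(-1)^i[R^i\pi_!\Lcal]=\sum_\alpha n_\alpha[\Fcal_\alpha],
\]
with distinct irreducible $\Fcal_\alpha$ and nonzero integers $n_\alpha$. By the trace formula, the trace function of this class is $\Sigma_Q$. If the sum is empty, then $\Sigma_q$ vanishes on $Z(\F_q)$. Otherwise each $\Fcal_\alpha$ is pure \cite[Th\'eor\`eme 3.4.1]{Del80}; let $\mu$ be the largest of their weights. Theorem \ref{thm_sheaf}(2) gives
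\begin{equation}\label{pointwise}
|\Sigma_q(c)|\ll q^{\mu/2}\qquad(c\in Z(\F_q)).
\end{equation}
We claim that
\begin{equation}\label{codim}
2r\rho-\dim Z\geq\Theta(\mu-\rho).
\end{equation}
Granting this, (\ref{Z_count}) and (\ref{pointwise}) show that $Z$ contributes $O(q^{\rho/2})$ to (\ref{moment_goal}). This is clear if $\mu\leq\rho$, and for $\mu>\rho$ it follows from $T^\Theta\geq q^{1/2}$. It therefore remains to prove (\ref{codim}). We do so by letting $e\to\infty$, and until the end of this subsection implied constants may depend on everything except $e$.

\emph{A lower bound for the moments.} Constituents of weight less than $\mu$ contribute $O(Q^{(\mu-1)/2})$ to $\Sigma_Q(c)$. For $\Fcal_\alpha,\Fcal_\gamma$ of weight $\mu$, let $E_{\alpha\gamma}$ be the space of coinvariants of $\Fcal_\alpha\otimes\Fcal_\gamma^\vee$ under the geometric fundamental group. The trace formula and Deligne's bound for the weights give
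\[
Q^{-\dim Z-\mu}\sum_{c\in Z(\F_Q)}|\Sigma_Q(c)|^2=\sum_{\alpha,\gamma}n_\alpha n_\gamma\operatorname{tr}(\mathrm{Frob}^e\mid E_{\alpha\gamma})+O(Q^{-1/2}),
\]
where $\alpha,\gamma$ run over the constituents of weight $\mu$. The eigenvalues of Frobenius on $E_{\alpha\gamma}$ have modulus one. A tensor product of irreducible representations in characteristic zero is semisimple. So by Schur's lemma, the eigenvalue $1$ occurs once if $\alpha=\gamma$, and otherwise not at all. The Ces\`aro mean over $e$ of the right-hand side is thus $\sum n_\alpha^2\geq1$. By H\"older's inequality, for infinitely many $e$,
\begin{equation}\label{lower}
\sum_{c\in Z(\F_Q)}|\Sigma_Q(c)|^{2\Theta}\gg Q^{\dim Z+\Theta\mu}.
\end{equation}

\emph{An upper bound for the moments.} Interchanging the order of summation gives
\begin{equation}\label{transpose}
\sum_{c\in\F_Q^{2r\rho}}|\Sigma_Q(c)|^{2\Theta}=\sum_{\zbf_1,\ldots,\zbf_{2\Theta}\in\F_Q^\rho}\Big|\sum_{\cbf\in\F_Q^\rho}\prod_{k=1}^{2\Theta}\Ccal^k\Psi_Q(\cbf+\zbf_k)\Big|^{2r}.
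\end{equation}
Let $R'_1,\ldots,R'_h$ be the irreducible factors of $R$ over $\Fbar_q$. Each divides exactly one $R_j$, and does so exactly once. Call $(\zbf_1,\ldots,\zbf_{2\Theta})$ \emph{degenerate} if for all $i$ and $k$ there is $k'\neq k$ such that $R'_i(\cbf+\zbf_k)$ divides $R(\cbf+\zbf_{k'})$.

For a non-degenerate tuple, the rank one sheaf attached to the inner sum of (\ref{transpose}) is ramified along some divisor $R'_i(\cbf+\zbf_k)=0$. It is therefore geometrically non-trivial, and its compactly supported cohomology vanishes in degree $2\rho$. By Theorem \ref{thm_sheaf}(1) and (2), applied over a point, the inner sum is $O(Q^{\rho-1/2})$.

To count degenerate tuples, put $W_i=\Wbar(R'_i)$. By Lemma \ref{lemma_periods}(3), the divisibility above confines $\zbf_k-\zbf_{k'}$ to at most $h$ cosets of $W_i$. For each $i$, the pairs $\{k,k'\}$ in question form a graph without isolated vertices, which has at most $\Theta$ components. So the degenerate tuples lie in finitely many translates of linear spaces $E\subset\Fbar_q^{2\Theta\rho}$ of the following kind. For each $i$ one is given a partition of $[2\Theta]$ into at most $\Theta$ blocks, and $E$ is defined by requiring $\zbf_k-\zbf_{k'}\in W_i$ whenever $k,k'$ share a block of the $i$-th partition.

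Let $W^{(0)}=\Fbar_q^\rho$ and $W^{(i)}=W_1\cap\cdots\cap W_i$. Since $R$ has rank $\rho$, Lemma \ref{lemma_periods} gives $W^{(h)}=0$. Let $E^{(i)}$ consist of the tuples in $E$ with all entries in $W^{(i)}$. The entries of a tuple in $E^{(i-1)}$ are constant modulo $W^{(i)}$ on each block of the $i$-th partition. Hence
\[
\dim E^{(i-1)}/E^{(i)}\leq\Theta\dim W^{(i-1)}/W^{(i)},
\]
and summing over $i$ gives $\dim E\leq\Theta\rho$. There are thus $O(Q^{\Theta\rho})$ degenerate tuples. As $r=\rho\Theta$, the quantity (\ref{transpose}) is
\[
\ll Q^{\Theta\rho}Q^{2r\rho}+Q^{2\Theta\rho}Q^{2r(\rho-1/2)}=2Q^{2r\rho+\Theta\rho}.
\]
Comparison with (\ref{lower}) proves (\ref{codim}), and with it Proposition \ref{prop_moment}.

\subsection{Completing the proof of Proposition \ref{prop_key}}\label{sec_finish}
Fix a good pair and write $\Psi=\Psi_{\bbf^0,\bbf^1}$. Choose $\rho$ standard basis vectors that span a complement of $W(G)$ in $\F_q^n$. We use them to identify $\Z^n/\Lambda$ with $\F_q^\rho$, and to regard $[T]^\rho$ as a subset of $\Z^n$.

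By Lemma \ref{lemma_periods}, the $P_{j,\omega}$ are pulled back from polynomials on this quotient. These polynomials are irreducible and pairwise non-associate. Their product has degree at most $2^sD$, and it has rank $\rho$ because translation does not change the periods of a polynomial. Since $\Psi=\prod_{j,\omega}(\Ccal^{|\omega|}\chi_j)(P_{j,\omega})$, Proposition \ref{prop_moment} applies to $\Psi$.

Shift $\xbf$ by $a\cbf$ with $\cbf\in[T]^\rho$. By (\ref{shift}) and $AT^2\leq H$,
\[
\E_{a\in\Pcal}\,\E_{\xbf\in\Bcal}\,\Psi(\bar a\xbf)=\sum_{\zbf\in\F_q^\rho}\nu(\zbf)\,\E_{\cbf\in[T]^\rho}\Psi(\zbf+\cbf)+O(1/T).
\]
With $r=\rho\Theta$, H\"older's inequality bounds the sum on the right by
\[
\Big(\sum_\zbf\nu(\zbf)\Big)^{1-1/r}\Big(\sum_\zbf\nu(\zbf)^2\Big)^{1/(2r)}\Big(\sum_\zbf\big|\E_\cbf\Psi(\zbf+\cbf)\big|^{2r}\Big)^{1/(2r)}.
\]
Lemma \ref{lemma_nu} and (\ref{key_hyp}) give $\sum\nu(\zbf)^2\ll q^{-\rho(1/2+\kappa)}\log q$. By Proposition \ref{prop_moment}, the last display is therefore
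\[
\ll(q^{-\rho\kappa}\log q)^{1/(2\rho\Theta)}\ll q^{-\kappa^2/3},
\]
since $\kappa/(2\Theta)\geq2\kappa^2/5$. Also $1/T\leq q^{-\kappa^2/3}$ by (\ref{T_size}). We insert this in (\ref{after_CS}), and bound the pairs that are not good by Lemma \ref{lemma_good}. The result is $O(q^{-\kappa^2/(3\cdot2^s)})$, which proves Proposition \ref{prop_key}.

\section{Concluding arguments for the main theorems}\label{sec_conc}

In the first three subsections we take $s=\max(t,d)+1$, so that $\delta=\kappa^2/2^{s+2}$ in Theorem \ref{thm_main}.

\subsection{Proof of Theorem \ref{thm_main}}
Put $H=q^{\beta_m+\kappa}$. The bound on $\kappa$ gives $\kappa\leq1/4$ and $H\leq q^{1/2}$. When proving (b), we first absorb into the weights every factor $\chi_j(P_j)$ that involves only one variable. The remaining family is nonempty and still has type $m$, and decreasing $t$ does not decrease $\delta$. So for (b) we may assume that every $P_j$ involves at least two variables.

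\emph{Choice of the directions.} Apply Lemma \ref{lemma_select} to the lattices $\Lambda_j=\Lambda(P_j)$ with $l=n-m$, and put $V=\lambda_l(\Lambda_1)$. If $m=n$ then $V=1$. Otherwise (\ref{minkowski}) and Condition \ref{cond}(i) give
\[
V^{m+1}\leq\lambda_l(\Lambda_1)\cdots\lambda_n(\Lambda_1)\leq q^{\rk P_1}\leq q^{m/2}.
\]
Since $\beta_m=m/(2(m+1))$, in both cases (\ref{T_size}) yields
\begin{equation}\label{V_size}
1\leq V\leq q^{\beta_m}\leq H/T^2 .
\end{equation}

We now form a list $\vbf_1,\ldots,\vbf_s$ of vectors outside $\Lambda_1$, each of norm at most $V$. For each $j$ such that $\Lambda_j$ does not contain all of $\ubf_1,\ldots,\ubf_l$, include the vector of $\Lambda_j$ supplied by Lemma \ref{lemma_select}(2). This uses at most $t-1\leq s-2$ places. Fill the remaining places with standard basis vectors $\ebf_i$ such that $x_i$ occurs in $P_1$, allowing repetition. These lie outside $\Lambda_1$ by Lemma \ref{lemma_periods}(1). In case (b), include two different such vectors $\ebf_i$ and $\ebf_{i'}$.

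\emph{The surviving factors.} Let $J$ be the set of $j$ for which $\Lambda_j$ contains no vector of the list, so that $1\in J$. Put
\[
G=\prod_{j\in J}P_j,\qquad f_J=\prod_{j\in J}\chi_j(P_j),\qquad\Lambda=\Lambda(G)=\bigcap_{j\in J}\Lambda_j,\qquad\rho=\rk G\geq1 .
\]
By the construction of the list, every $\Lambda_j$ with $j\in J$ contains $\ubf_1,\ldots,\ubf_l$. Thus $\Lambda$ contains these vectors and is contained in $\Lambda_1$, whence
\begin{equation}\label{same_minimum}
\lambda_{n-m}(\Lambda)=V .
\end{equation}
We verify the hypotheses of Proposition \ref{prop_key} for $f_J$ in two cases.

Suppose first that $\rho\leq m$. By Condition \ref{cond}(ii), a translate of $G$ is homogeneous. Take $A=H/(VT^2)$, which is at least $1$ by (\ref{V_size}). From (\ref{same_minimum}) we have $\lambda_{n-\rho}(\Lambda)\geq V$, so Lemma \ref{lemma_cosets}(1) gives $\Pi_\Lambda(H)\gg VH^\rho$. The factors $V$ now cancel, and since $\beta_m\geq\beta_\rho$,
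\[
A\,\Pi_\Lambda(H)\gg H^{\rho+1}T^{-2}\geq q^{(\rho+1)(\beta_\rho+\kappa)-\kappa}=q^{\rho(1/2+\kappa)} .
\]

Suppose next that $\rho>m$. Take $A=1$, so that no homogeneity is needed. By (\ref{same_minimum}) and Lemma \ref{lemma_cosets}(2), $\Pi_\Lambda(H)\gg q^{\rho-m}H^m$. This is at least $q^{\rho(1/2+\kappa)}$, because $m(1/2-\beta_m)=\beta_m$ and hence
\[
\rho-m+m(\beta_m+\kappa)-\rho(\tfrac12+\kappa)=(\rho-m)(\tfrac12-\kappa)-\beta_m\geq\tfrac12-\kappa-\beta_m\geq0 .
\]

In both cases $AT^2V\leq H$. So (\ref{key_hyp}) holds with a constant $C$ depending only on $n$.

\emph{Conclusion.} Let $a\in\Pcal$. For $j\notin J$, the function $\chi_j(P_j)$ has one of the vectors $a\vbf_1,\ldots,a\vbf_s$ as a period. By Lemma \ref{lemma_removable}, the product $w_0=\prod_{j\notin J}\chi_j(P_j)$ is removable along these vectors, and so is $w_0e(g)$. Proposition \ref{prop_key} with $w=w_0e(g)$ proves (a).

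For (b), the function $w_i(x_i)$ has the period $a\ebf_{i'}$, and $\prod_{k\neq i}w_k(x_k)$ has the period $a\ebf_i$. Both can therefore be included in $w$. For (c), we have
\[
\|f\|_{U^{d+1}(\Bcal)}^{2^{d+1}}=\E_{\xbf\in\Bcal}\,f(\xbf)\,\Dcal f(\xbf),
\]
and we take $w=5^{-n(d+1)}w_0\,\Dcal f$. This completes the proof of Theorem \ref{thm_main}.

\subsection{Proof of Theorem \ref{thm_linear}}
Write $F=c\prod_jP_j^{a_j}$ modulo $q$, with pairwise non-associate $P_j$ of degree one. Let $P_1,\ldots,P_t$ be the factors with $\Delta\nmid a_j$, so that $1\leq t\leq D$. Away from the zeros of $F$ we have $\chi(F)=\chi(c)\prod_{j\leq t}\chi^{a_j}(P_j)$. Each residue class modulo $q$ occupies a proportion at most $2q^{-1/3}$ of each side of $\Bcal$. By the Schwartz--Zippel lemma, the zeros of $F$ modulo $q$ make up a proportion $O(q^{-1/3})$ of the box, which is negligible.

It remains to see that $P_1,\ldots,P_t$ has type $2$. Each $P_j$ has rank one. The rank of a product of some of them is the dimension of the span of their linear parts. Under hypothesis (i), Condition \ref{cond}(ii) is trivial. Under hypothesis (ii), a subfamily whose product has rank at most $2$ has at most two members, and their linear parts are independent. They therefore have a common zero, and translating by it makes them homogeneous. As $\beta_2=1/3$, Theorem \ref{thm_main}(a) finishes the proof.

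\subsection{Proof of Theorem \ref{thm_quarter} and Corollary \ref{cor_roots}}
We may assume that $\chi_1$ is non-principal. For each $j\geq2$ choose an integer vector on which $L_j$ vanishes and $L_1$ does not. Complete these to a list $\vbf_1,\ldots,\vbf_s$ with further vectors on which $L_1$ does not vanish. The list is independent of $q$, so $q\nmid L_1(\vbf_i)$ for large $q$.

Apply Proposition \ref{prop_key} to the single polynomial $L_1+c_1$, which has rank one and is a translate of a form. Take $H=q^{1/4+\kappa}$ and $A=H/T^2$. By Lemma \ref{lemma_cosets}(1),
\[
A\,\Pi_\Lambda(H)\gg H^2/T^2\geq q^{1/2+\kappa},
\]
so (\ref{key_hyp}) holds. Each factor $\chi_j(L_j+c_j)$ with $j\geq2$ has a vector of the list as a period. Conclusions (a) and (c) now follow exactly as above.

For the corollary, the indicator function of the primitive roots is
\[
\frac{\varphi(q-1)}{q-1}\sum_{k\mid q-1}\frac{\mu(k)}{\varphi(k)}\sum_{\operatorname{ord}\psi=k}\psi ,
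\]
where $\mu$ is now the M\"obius function. The absolute values of the coefficients sum to $O_\varepsilon(q^\varepsilon)$. Insert this expansion for each $j$. The term in which all characters are principal gives the main term, with an error $O(\|\Hbf\|q^{-1/4})$ from the zeros. Theorem \ref{thm_quarter} with $d=0$ bounds every other term. To find a progression in $(N,N+H]$, take $L_j=x_1+(j-1)x_2$ and $c_j=0$ on the box $(N,N+\lfloor H/t\rfloor]\times(0,\lfloor H/t\rfloor]$, with $\kappa/2$ in place of $\kappa$.

\subsection{The size of the saving}\label{sec_quant}
Our saving is quadratic in $\kappa$, as in the classical Burgess bound, and the exponent $\delta$ does not depend on $n$. It does decay exponentially in $\max(t,d)$, because each differencing step halves it. For comparison, at $H=q^{\beta_n+\kappa}$ and for characters of bounded order, Pierce \cite{Pie20} obtains $\delta\approx\frac{(n+1)^2}{4(n-1)}\kappa^2$ as $\kappa\to0$, independently of the degrees of $F$ and $g$.

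\section{Appendix: Further remarks on the thresholds}

\subsection{Remarks on the exponent $1/3$}
The class in Theorem \ref{thm_linear}(i) contains all split binary forms. Any threshold below $1/3$ for the whole class would therefore improve the exponent $\beta_2$ of \cite{PX20} for these forms on arbitrarily placed squares. Likewise, some hypothesis such as (ii) cannot be avoided at present. Without it the class would contain $x_1(x_1+1)$, and no power saving is known for the corresponding one-dimensional sum on general intervals of length $q^{1/2-\kappa}$.

\subsection{Remarks on thresholds below $1/4$}
Theorem \ref{thm_main} allows for the least favourable shape of the period lattices. When their shape is known, Proposition \ref{prop_key} can give much more. We record one example, which passes below the Burgess exponent as soon as $n\geq5$.

\begin{prop}
Let $K$ be a fixed number field of degree $n\geq3$, and let $F$ be its norm form with respect to a fixed integral basis. Fix $d\geq0$ and $0<\kappa\leq1/6$. If $q$ splits completely in $K$, $\deg g\leq d$, and all $H_i\geq q^{1/n+\kappa}$, then
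\[
|S(F,g;\Nbf,\Hbf)|\ll_{F,d,\kappa}\|\Hbf\|q^{-\delta},\qquad\delta=2^{-\max(n,d)-3}\kappa^2 .
\]
\end{prop}

\begin{proof}
Modulo $q$ we have $F=L_1\cdots L_n$, where the lattices $\Lambda_j=\Lambda(L_j)$ are the distinct prime ideals above $q$. A nonzero element of $\Lambda_j$ has norm at least $q$ in absolute value, so $\lambda_1(\Lambda_j)\gg q^{1/n}$. By (\ref{minkowski}), all the minima are $\asymp q^{1/n}$. Hence $\Lambda_j$ has a basis of vectors of norm $O(q^{1/n})$, and for $j\geq2$ one of them lies outside $\Lambda_1$. Complete these $n-1$ vectors to a list of length $s=\max(n,d)+1$ by repetition. Now apply Proposition \ref{prop_key} to $\chi(L_1)$, with $A=1$, $H=q^{1/n+\kappa}$ and $w=e(g)\prod_{j\geq2}\chi(L_j)$. Since $\Pi_{\Lambda_1}(H)\gg q$ and $T^2\leq q^\kappa$, the hypotheses (\ref{key_hyp}) hold.
\end{proof}

\end{document}
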